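\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Products of idempotent integer matrices]
{Every singular integer matrix of large size $n$ is a product of $n+1$ idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for large $n$ every singular $n\times n$ integer matrix is a product of $n+1$ idempotent integer matrices, and that $n$ factors, which suffice over a field, do not suffice for any $n\geq2$.
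The upper bound rests on bounded generation of congruence subgroups of $SL(3,\Z)$, and the lower bound on the Farey graph and Dirichlet's theorem.
We also estimate the number of factors needed for an individual matrix.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

A classical theorem of Erdos~\cite{Erd67} says that every singular square matrix over a field is a product of idempotent matrices.
Ballantine~\cite{Bal78} found the least number of factors.
It equals $\lceil r/\nu\rceil$, where $r=\rk(I-A)$ and $\nu$ is the nullity of the matrix $A$.
In particular, $n$ factors suffice for all singular $n\times n$ matrices, and this is optimal.

Laffey~\cite{Laf83} extended the theorem of Erdos to Euclidean domains.
For a singular $A\in M_n(\Z)$ we may therefore define $\ell(A)$ as the least number of idempotents in $M_n(\Z)$ with product $A$.
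Let $\ell_n$ be the supremum of $\ell(A)$ over all such $A$.
In \cite{Laf89}, Laffey proved that $\ell_2=\infty$ and that $\ell_n\leq 36n+217$ for $n\geq3$.
Lenders and Xue~\cite{LeXu08} lowered the bound to $3n+1$; their result is quoted as $2n+1$ in \cite{Ngu20}, which studies the analogous question over real quadratic rings.
To our knowledge, neither the value of $\ell_n$ for any $n\geq3$ nor its asymptotic behavior has been determined.
Our main result gives the value for all large $n$.
Put $n_0:=45800$.

\begin{theorem}\label{thm:Main}
We have $\ell_n\geq n+1$ for every $n\geq2$, and $\ell_n=n+1$ for every $n\geq n_0$.
\end{theorem}

The same methods show that Ballantine's formula is nearly correct over $\Z$.

\begin{theorem}\label{thm:List}
Let $n\geq3$, let $A\in M_n(\Z)$ have nullity $\nu\geq1$, and put $r=\rk(I-A)$.
\begin{enumerate}
\item If $\nu=1$ and $r\geq n_0$, then $\ell(A)\in\{r,r+1\}$.
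\item If $\nu=1$, then $r\leq\ell(A)\leq\max\{r,3\}+96$.
\item If $\nu\geq2$, then $\lceil r/\nu\rceil\leq\ell(A)\leq\lfloor r/\nu\rfloor+1$.
In particular, $\ell(A)=\lceil r/\nu\rceil$ unless $\nu$ divides $r$.
\item $n+1\leq\ell_n\leq n+96$.
\end{enumerate}
\end{theorem}

We have not optimized $n_0$, and we do not determine $\ell_n$ for $3\leq n<n_0$.
The numerical constants come from the following known results on bounded generation.
By a \emph{transvection} we mean a matrix $I+vw$, where $v$ is a column, $w$ is a row and $w(v)=0$.

\begin{theorem}\label{thm:BG}\leavevmode
\begin{enumerate}
\item \textup{(Carter and Keller~\cite{CaKe84})}
Every element of $SL(3,\Z)$ is a product of at most $48$ elementary matrices.
\item \textup{(Gvozdevsky~\cite[Corollary~3.3]{Gvo22})}
If $q\geq1$, $T\in SL(2,\Z)$ and $T\equiv I \bmod q$, then $T\oplus1$ is a product of at most $212$ transvections in $SL(3,\Z)$, each congruent to $I$ modulo $q$.
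\end{enumerate}
\end{theorem}

The bound in \cite{Gvo22} is $68\Delta+8$, where the constant $\Delta$ defined there equals $3$ for the field $\Q$.
Bounds independent of $q$ go back to Carter, Keller and Paige (see \cite{Mor07}).

An induction on the size, similar to that in Sourour's factorization theorem~\cite{Sou86}, spends one idempotent per dimension until a $3\times3$ matrix remains.
Applying Theorem~\ref{thm:BG} to this matrix costs additional factors.
The main work is to carry out these additional operations during earlier steps of the induction, where they cost nothing.
The outcome is the following normal form.

\begin{theorem}\label{thm:NormalForm}
Let $n\geq n_0$ and let $A\in M_n(\Z)$ have nullity one.
Suppose that $\rk(A-\lambda I)\neq2$ for every $\lambda\in\Z$.
Then $A$ is conjugate under $GL(n,\Z)$ to a product $UN$ of integer matrices, where $U$ is upper unitriangular and $N$ is strictly lower triangular.
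\end{theorem}

The rank hypothesis cannot be dropped: the matrices giving our lower bound satisfy $\rk(A+I)=2$.

Section~\ref{sec:Staircase} relates the normal form to idempotents and deduces Theorem~\ref{thm:Main}.
We prove Theorem~\ref{thm:NormalForm} in Section~\ref{sec:Reduction}.
Section~\ref{sec:Nullity} treats higher nullity and small sizes.
A \emph{lattice} is a free $\Z$-module $V$ of finite rank, and $V_\Q:=V\otimes\Q$.
For a vector $u$ and a covector $\varphi$, we write $u\varphi$ for the map $z\mapsto\varphi(z)u$.
We often abbreviate $A-\lambda I$ to $A-\lambda$.

\section{Staircases and proof of Theorem~\ref{thm:Main}}\label{sec:Staircase}

We begin with a coordinate-free version of the normal form.

\begin{definition}
Let $V$ be a lattice.
A \emph{staircase of length $k$} for $A\in\End(V)$ is a decomposition $V=U_1\oplus\dots\oplus U_k$ together with homomorphisms $\eta_i\colon V\to U_i$ such that
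\[
\eta_i|_{U_j}=0\ \ (j<i),\qquad \eta_i|_{U_i}=\id,\qquad \eta_iA|_{U_j}=0\ \ (j\geq i).
\]
We call $A$ \emph{good} if it has a staircase in which every $U_i$ has rank one.
In that case we write $U_i=\Z u_i$ and regard $\eta_i$ as a covector with $\eta_i(u_i)=1$.
\end{definition}

In the basis $u_1,\dots,u_k$, the conditions say that the matrix with rows $\eta_i$ is upper unitriangular and that its product with $A$ is strictly lower triangular.
So the conclusion of Theorem~\ref{thm:NormalForm} means exactly that $A$ is good.
Note that $-A$ is good whenever $A$ is.

\begin{lemma}\label{lem:Factor}
Let $A\in\End(V)$, and let $C$ be a direct summand of $V$ containing $(I-A)V$, so that $C$ is $A$-invariant.
\begin{enumerate}
\item If $A|_C$ has a staircase of length $k$, then $A$ is a product of $k$ idempotents, each of which fixes $\ker(I-A)$ pointwise.
\item If $\left(\begin{smallmatrix}A|_C&0\\ Y&I_k\end{smallmatrix}\right)\in\End(C\oplus\Z^k)$ is good for some $Y\colon C\to\Z^k$, then $\ell(A)\leq\rk C+k$.
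\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\eta_i(I-A)$ sends $V$ to $U_i$ and is the identity on $U_i$.
Hence $E_i:=I-\eta_i(I-A)$ is an idempotent fixing $\ker(I-A)$.
Extend each $\eta_i$ to $V$.
Then
\[
\eta_iE_j=\eta_i\ \ (j<i),\qquad \eta_iE_i=\eta_iA,\qquad \eta_iAE_j=\eta_iA\ \ (j>i).
\]
Thus $E_1\cdots E_k-A$ is killed by every $\eta_i$.
It takes values in $C$, on which the $\eta_i$ have trivial common kernel, so it is zero.

(2) Extend $Y$ to $V$ and apply (1) to $\left(\begin{smallmatrix}A&0\\ Y&I_k\end{smallmatrix}\right)$ and the summand $C\oplus\Z^k$.
The resulting idempotents fix $\Z^k$, so they descend to the quotient $V$, where their product is $A$.
\end{proof}

The next proposition uses Theorem~\ref{thm:NormalForm}, whose proof is postponed.

\begin{proposition}\label{prop:Upper}
In the setting of Lemma~\textup{\ref{lem:Factor}}, suppose that $A$ has nullity one and that $m:=\rk C\geq n_0$.
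Then $\ell(A)\leq m+1$.
\end{proposition}

\begin{proof}
Since $\ker A\subset C$, the map $B:=A|_C$ has nullity one.
If $B$ satisfies the hypothesis of Theorem~\ref{thm:NormalForm}, then $\ell(A)\leq m$ by Lemma~\ref{lem:Factor}~(1).
Otherwise $\rk(B-\lambda)=2$ for some $\lambda\in\Z$.
Choose an integer row $Y$ outside the rational row space of $B-\lambda$, and put $\widetilde B=\left(\begin{smallmatrix}B&0\\ Y&1\end{smallmatrix}\right)$.
Then $\widetilde B$ has nullity one and $\rk(\widetilde B-\lambda)=3$.
For $\mu\neq\lambda$, the map $\widetilde B-\mu$ is injective on $\ker(\widetilde B-\lambda)$, so its rank is at least $m-2>2$.
Hence $\widetilde B$ is good by Theorem~\ref{thm:NormalForm}, and Lemma~\ref{lem:Factor}~(2) applies.
\end{proof}

For the lower bound we need a refinement of Laffey's result $\ell_2=\infty$.

\begin{lemma}\label{lem:Farey}
For every $n$ there is a singular $A_0\in M_2(\Z)$ such that $\ell(A_0)>n$ and $\det(I+A_0)$ is a prime.
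\end{lemma}

\begin{proof}
The vertices of the Farey graph are the rank one summands of $\Z^2$, and two of them are adjacent if their sum is $\Z^2$.
This graph is connected and has infinite diameter.
For coprime $b,a$, let $d(b,a)$ be the distance from $\Z(b,a)$ to $\Z(0,1)$.
The action of $SL(2,\Z)$ gives $d(b,a+tb)=d(b,a)$ and $d(b+ta,a)\geq d(b,a)-2$, since $d(t,1)\leq2$.

Start with $b\geq1$ and $d(b,a)>2n+1$.
By Dirichlet's theorem we may change $a$ modulo $b$ so that it is a prime greater than $b+1$.
By the same theorem we may then increase $b$ by a multiple of $a$ so that $b+1$ is a prime.
Now $d(b,a)>2n-1$.
Put $A_0=\left(\begin{smallmatrix}b&0\\ a&0\end{smallmatrix}\right)$, so that $\det(I+A_0)=b+1$.

Suppose that $A_0=E_1\cdots E_k$ with idempotents $E_i\neq I$.
Write $E_i=p_i\varphi_i$ with $\varphi_i(p_i)=1$.
The entries of $A_0$ are coprime, so $\varphi_i(p_{i+1})=\pm1$ for $i<k$.
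Therefore $\im E_1,\ker E_1,\im E_2,\dots,\ker E_k$ is a path of length $2k-1$ from $\Z(b,a)$ to $\Z(0,1)$, and $k>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Main}}]
Let $n\geq n_0$.
For matrices of nullity one, the bound $\ell(A)\leq n+1$ is Proposition~\ref{prop:Upper} with $C=\Z^n$.
For higher nullity it follows from Theorem~\ref{thm:List}~(3), which is proved independently in Section~\ref{sec:Nullity}.

Now let $n\geq2$, take $A_0$ from Lemma~\ref{lem:Farey}, and put $A:=-(A_0\oplus I_{n-2})$.
Suppose that $A=E_1\cdots E_k$ with $k\leq n$ and idempotents $E_i\neq I$.
Since $A$ has nullity one, $E_i=I-u_iv_i$ with $v_i(u_i)=1$.
The lattice $\Lambda:=\sum\Z u_i$ is invariant under every $E_i$ and contains $(I-A)\Z^n$.
As $I-A$ is nonsingular, $k=n$ and the $u_i$ form a basis of $\Lambda$.

Define covectors $\eta_i$ on $\Lambda$ by $\eta_i(u_j)=0$ for $j<i$ and $\eta_i(u_j)=v_i(u_j)$ for $j\geq i$.
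Then $\eta_iE_1\cdots E_i=\eta_i-v_i$.
This covector vanishes on $u_j$ for $j\geq i$, so the remaining factors leave it unchanged, and it equals $\eta_iA$.
Hence $A|_\Lambda$ is good, and so is $-A|_\Lambda$.

By Lemma~\ref{lem:Factor}~(1), $-A|_\Lambda$ is a product of $n$ idempotents fixing $\Lambda\cap(0\oplus\Z^{n-2})$.
They descend to the projection $\overline\Lambda$ of $\Lambda$ to $\Z^2$, where their product is $A_0|_{\overline\Lambda}$.
We have $(I+A_0)\Z^2\subset\overline\Lambda\subset\Z^2$, and the total index is a prime.
So $\overline\Lambda$ is $\Z^2$ or $(I+A_0)\Z^2$.
Since $I+A_0$ commutes with $A_0$, in both cases $A_0|_{\overline\Lambda}$ has matrix $A_0$ in a suitable basis.
This gives $\ell(A_0)\leq n$, a contradiction.
\end{proof}

\begin{remark}
The passage from the $E_i$ to idempotents of a rank two lattice is an integral counterpart of Katz's middle convolution~\cite{Kat96}.
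\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:List}}~\textup{(1)}]
Every idempotent factor $E$ of $A$ satisfies $\rk(I-E)\leq\nu$, and $\rk(I-EF)\leq\rk(I-E)+\rk(I-F)$ for all matrices $E,F$.
This gives Ballantine's inequality
\begin{equation}\label{eq:Lower}
\ell(A)\geq\lceil r/\nu\rceil.
\end{equation}
For the upper bound, apply Proposition~\ref{prop:Upper} with $C$ the saturation of $(I-A)\Z^n$.
\end{proof}

Parts (2)--(4) are proved in Section~\ref{sec:Nullity}.

\section{Reductions and proof of Theorem~\ref{thm:NormalForm}}\label{sec:Reduction}

In this section $A\in\End(V)$ has nullity one, $\kappa$ is a generator of $\ker A$, and $\eta$ is a primitive covector with $\eta A=0$.
A pair $(u,\varphi)\in V\times V^*$ is \emph{admissible} if
\[
\eta(u)=\varphi(u)=1,\qquad\varphi(\kappa)=0.
\]
The corresponding \emph{reduction} of $A$ is
\[
A':=(I-u\varphi)A|_{\ker\varphi}\in\End(\ker\varphi).
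\]
Its kernel is again $\Z\kappa$, because $I-u\varphi$ is injective on $\ker\eta\supset AV$.
\emph{If $A'$ is good, then so is $A$}: put $u$ and $\eta$ in front of a staircase for $A'$, and extend the other covectors by zero on $u$.
Moreover $A'-\lambda=(I-u\varphi)(A-\lambda)|_{\ker\varphi}$, so
\begin{equation}\label{eq:Drop}
\rk(A-\lambda)-2\leq\rk(A'-\lambda)\leq\rk(A-\lambda).
\end{equation}

The first lemma, applied to $V\to V/\Z\kappa$, shows that reductions exist whenever $\rk V\geq3$.

\begin{lemma}\label{lem:Primitive}
Let $\xi\in V^*$ be primitive and let $\pi\colon V\to\Z^k$ be surjective, where $k\geq2$.
The vectors $u\in V$ with $\xi(u)=1$ and $\pi(u)$ primitive are Zariski dense in the affine hyperplane $\{\xi=1\}$ of $V_\Q$.
In particular, they are not covered by finitely many proper linear subspaces of $V_\Q$.
\end{lemma}

\begin{proof}
Fix $u_0$ with $\xi(u_0)=1$.
The group $\Z^k/\pi(\ker\xi)$ is generated by $\pi(u_0)$.
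After a change of basis, $\pi(\ker\xi)=\Z^{k-1}\oplus d\Z$ and $\pi_k(u_0)$ is coprime to $d$.
So for each prime $p$ there is $u$ with $\xi(u)=1$, $\pi_1(u)=p$ and $p\nmid\pi_k(u)$.
All vectors in $u+p(\ker\xi\cap\ker\pi_1)$ share these properties, and they are Zariski dense in $\{\xi=1,\ \pi_1=p\}$.
Now let $p$ vary.
\end{proof}

\begin{lemma}\label{lem:Generic}
Let $M\ni\kappa$ be an $A$-invariant summand of $V$ with $k:=\rk V/M\geq2$, let $g$ be the induced map on $V/M$, and let $F\subset\Z$ be finite.
There is an admissible pair with $\varphi(M)=0$ such that the map $g'$ induced by $A'$ on $(\ker\varphi)/M$ satisfies
\[
\rk(g'-\lambda)=\min\{\rk(g-\lambda),\,k-1\}\qquad(\lambda\in F).
\]
Moreover $A'|_M=A|_M$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the image of $u$ in $V/M$.
The map $g'-\lambda$ is obtained by restricting $g-\lambda$ to $\ker\varphi$ and projecting along $\bar u$.
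If $g-\lambda$ is singular, it suffices that $\bar u$ lie outside its rational image and that $\varphi$ not vanish on its kernel.
Otherwise it suffices that $\varphi((g-\lambda)^{-1}\bar u)\neq0$.
Choose $u$ by Lemma~\ref{lem:Primitive}.
The covectors $\varphi\in(V/M)^*$ with $\varphi(\bar u)=1$ are Zariski dense in an affine hyperplane not containing $0$, so one of them meets the remaining conditions.
The last assertion follows from $\varphi(AM)=0$.
\end{proof}

An endomorphism $B$ of a lattice $L$ with $B\kappa=0$ can be viewed as a map $L/\Z\kappa\to L$.
In this way $BT\in\End(L)$ is defined for $T\in SL(L/\Z\kappa)$.
In rank three, such a twist makes $B$ good, and it can be taken in any principal congruence subgroup.

\begin{lemma}\label{lem:RankThree}
Let $B\in\End(L)$ have nullity one, where $\rk L=3$, and let $q\geq1$.
There is $T\in SL(L/\Z\kappa)$ such that $T\equiv I\bmod q$ and $BT$ is good.
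\end{lemma}

\begin{proof}
Put $H=\ker\eta$, $D=[H:BL]$ and $m=qD$.
If a covector $\xi$ satisfies $\xi(H)=\Z$, then the content of $\xi B$ (the greatest common divisor of its values) divides $D$.

By Lemma~\ref{lem:Primitive} applied to $L^*\to H^*$, there is $\xi$ with $\xi(\kappa)=1$ and $\xi(H)=\Z$.
Write $\xi B=d\alpha$ with $\alpha$ primitive and $d>0$, so that $d\mid D$.
As $L=H+\ker\xi$, the lattice $\ker\xi$ has a basis $u,v$ with $\eta(u)=1$ and $\eta(v)=0$.
The integers $\alpha(u),\alpha(v)$ are coprime because $\alpha(\kappa)=0$.
After adding a multiple of $v$ to $u$, we may assume that $j:=\alpha(u)$ is prime to $m$.
Choose $k$ with $kj\equiv1\bmod m$ and put $v'=v-k\alpha(v)u$.
The basis $u,v',\kappa$ of $L$ has a dual basis of the form $\varphi,\psi,\xi$, and $k\alpha\equiv\varphi\bmod m$.

Put $u_2=v'+j\kappa$ and $\eta_2=(1-kj)\psi+k\xi$.
Then $\eta_2(u)=0$ and $\eta_2(u_2)=1$.
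Since $L=H\oplus\Z u$, it follows that $\eta_2(H)=\Z$.
So the content of $\eta_2B$ divides $m$.
As $\eta_2B\equiv k\xi B\equiv d\varphi\bmod m$, this content equals $d$.
Thus $\eta_2B=d\beta$, where $\beta$ is a primitive covector on $L/\Z\kappa$ and $\beta\equiv\varphi\bmod q$.

In the basis $u,v'$ of $L/\Z\kappa$ we have $\varphi=(1,0)$.
Complete $\beta$ to a matrix in $SL(2,\Z)$ with first row $\beta$.
Subtracting a multiple of the first row from the second makes this matrix congruent to $I$ modulo $q$.
Let $T$ be its inverse.
Then $\eta_2BT=d\varphi$ vanishes on $u_2$ and $\kappa$.
So the basis $u,u_2,\kappa$, with the covectors $\eta$, $\eta_2$ and the third coordinate in this basis, is a staircase for $BT$.
\end{proof}

Put $K:=18\cdot212=3816$, so that $n_0=12K+8$.
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and define
\[
G_k(q):=\{I+ze_k^*\mid z\in q\Z^3,\ e_k^*(z)=0\}.
\]
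The next lemma is a form of the standard decomposition of transvections (compare \cite[Corollary~3.4]{Gvo22}).

\begin{lemma}\label{lem:Word}
There are $k_1,\dots,k_K\in\{1,2,3\}$ such that, for every $q\geq1$, any product of at most $212$ transvections in $SL(3,\Z)$ congruent to $I$ modulo $q^2$ can be written as $\tau_K\cdots\tau_1$ with $\tau_j\in G_{k_j}(q)$.
\end{lemma}

\begin{proof}
Write one such transvection as $I+vw$ with $v=\sum v_ie_i$ primitive and $w\equiv0\bmod q^2$.
The covectors killing $v$ are generated by the $v_je_i^*-v_ie_j^*$.
Hence $w=w_1+w_2+w_3$ with $w_k(v)=w_k(e_k)=0$ and $w_k\equiv0\bmod q^2$, and $I+vw=\prod_k(I+vw_k)$.
With $P=I+q(v-v_ke_k)e_k^*\in G_k(q)$, we have
\[
I+vw_k=P\,\bigl(I+q^{-1}e_kw_k\bigr)\,P^{-1}\bigl(I+(v_k-q^{-1})e_kw_k\bigr).
\]
The second and fourth factors lie in $G_i(q)G_j(q)$, where $\{i,j,k\}=\{1,2,3\}$.
So each transvection is a product of $18$ factors in a fixed pattern.
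\end{proof}

The following two propositions use rational eigenvalues to produce the twist in Lemma~\ref{lem:RankThree}.
The first one deals with a single eigenvalue of high multiplicity.

\begin{proposition}\label{prop:Scalar}
Let $B\in\End(L)$ have nullity one, where $\rk L=3$.
Let $\lambda\in\Z\setminus\{0\}$, $q\geq1$ and $k=2K$.
There is $Y\colon L\to\Z^k$ with $Y\equiv0\bmod q$ such that $\left(\begin{smallmatrix}B&0\\ Y&\lambda I_k\end{smallmatrix}\right)$ is good.
For $q=1$ the same holds with $k=96$.
\end{proposition}

\begin{proof}
Identify $L$ with $\Z^3$ so that $\eta=e_3^*$, and put $H=\ker\eta$ and $D=[H:BL]$.
By Lemma~\ref{lem:RankThree}, $BT$ is good for some $T\equiv I\bmod Dq^2$.
Conjugating $T$ by the injection $L/\Z\kappa\to H$ induced by $B$, we get $T'\in SL(H)$ with $T'\equiv I\bmod q^2$ and $(T'\oplus1)B=BT$.

Let $\mathcal P=G_3(1)$, and let $\mathcal Q$ be the group of matrices $I+e_3\theta$ with $\theta(e_3)=0$ and $\theta\equiv0\bmod q$.
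For $\{i,j\}=\{1,2\}$, the matrix $I+qte_ie_j^*$ is the commutator of $I+te_ie_3^*$ and $I+qe_3e_j^*$.
Hence each of $G_1(q),G_2(q),G_3(q)$ is contained in $\mathcal P\mathcal Q\mathcal P\mathcal Q$.
Theorem~\ref{thm:BG}~(2) and Lemma~\ref{lem:Word} now give
\[
T'\oplus1=P_1Q_1\cdots P_kQ_k,\qquad P_j\in\mathcal P,\quad Q_j=I+e_3\theta_j\in\mathcal Q.
\]
For $q=1$, Theorem~\ref{thm:BG}~(1) gives this with $k=96$.

Put $h_j=P_1Q_1\cdots P_jQ_j$, with $h_0=I$, and
\[
B_j=h_jB,\qquad x_j=h_{j-1}P_je_3,\qquad y_j=-\theta_jB.
\]
Since $P_jB=B$, we have $B_j=B_{j-1}-x_jy_j$.
The covector $\eta h_{j-1}^{-1}$ kills the image of $B_{j-1}$ and takes the value $1$ on $x_j$.
Let $w_1,\dots,w_k$ be the basis of $\Z^k$, and let $Y=\sum w_jy_j$.
Reduce successively by the pairs $(x_j+w_j,\,w_j^*)$.
By induction these are admissible, and after $j$ reductions the map is
\[
z\mapsto B_jz+\sum_{i>j}y_i(z)w_i\ \ (z\in L),\qquad w_i\mapsto\lambda w_i\ \ (i>j).
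\]
The last map is $B_k=BT$, which is good.
\end{proof}

In general the eigenvectors do not split off over $\Z$.
We then fix one chain of reductions and perturb it by multiples of a large integer.

\begin{proposition}\label{prop:Flag}
Let $\rk V=K+4$, and let $W\subset V_\Q$ be an $A$-invariant subspace of dimension $K$.
Suppose that the eigenvalues of $A$ on $W$ are nonzero integers, none of which is an eigenvalue of $A$ on $\overline V:=V_\Q/W$.
Then $A$ is good.
\end{proposition}

\begin{proof}
Choose an invariant full flag $W=W_1\supset\dots\supset W_{K+1}=0$, and let $\lambda_j$ be the eigenvalue on $W_j/W_{j+1}$.
Since $\kappa\notin W$, we may fix an identification $\overline V/\Q\kappa=\Q^3$.
We regard $e_1^*,e_2^*,e_3^*$ as covectors on $\overline V$.

\smallskip
\emph{Step 1. A chain of reductions.}
Starting from $V_1=V$ and $A_1=A$, we construct admissible pairs $(u_j,\varphi_j)$ for $A_j$, with reductions $A_{j+1}$ on $V_{j+1}=\ker\varphi_j$, such that the following hold.
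\begin{itemize}
\item[(a)] $W_j\subset(V_j)_\Q$, $A_j=A$ on $W_j$, and the inclusion induces an isomorphism $(V_j)_\Q/W_j\cong\overline V$.
\item[(b)] No $\lambda_i$ is an eigenvalue of the map $\overline A_j$ induced by $A_j$ on $\overline V$.
\item[(c)] $\varphi_j$ vanishes on $W_{j+1}$, and $\varphi_j(A_j-\lambda_j)$ induces on $\overline V$ a covector $y_j=t_je_{k_j}^*$ with $t_j\in\Q\setminus\{0\}$.
\end{itemize}

Assume (a) and (b) for some $j\leq K$.
The covectors on $(V_j)_\Q$ killing $W_{j+1}+\Q\kappa$ form a space of dimension four, which $\varphi\mapsto\varphi(A_j-\lambda_j)$ maps to $(\overline V/\Q\kappa)^*$.
By (b), this map is bijective on the subspace of covectors killing $W_j$.
So its kernel is spanned by a covector $\psi$ with $\psi(W_j)\neq0$, and $e_{k_j}^*$ has a preimage $\chi$ with $\chi(W_j)=0$.

Let $\eta_j\in V_j^*$ be primitive with $\eta_jA_j=0$.
By Lemma~\ref{lem:Primitive}, there is $u_j$ with $\eta_j(u_j)=1$ and $\psi(u_j)\neq0$ whose image in $V_j/(\ker\psi\cap\ker\chi)\cong\Z^2$ is primitive.
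Hence infinitely many integral covectors $\varphi=s\psi+t\chi$ satisfy $\varphi(u_j)=1$.
Here $s=(1-t\chi(u_j))/\psi(u_j)$, so $t$ takes infinitely many values.
If $s\neq0$, the reduction by $(u_j,\varphi)$ satisfies (a).
On $\ker\varphi$ we have $\varphi A_j=\varphi(A_j-\lambda_j)$, so this reduction induces $\overline A_j-tx_je_{k_j}^*$ on $\overline V$, where $x_j$ is the image of $u_j$.
The quantities $t$, $s$ and $\det(\overline A_j-\lambda_i-tx_je_{k_j}^*)$ are nonzero polynomials in $t$.
We choose $\varphi_j$ so that none of them vanishes.
This completes the construction, and
\begin{equation}\label{eq:Chain}
\overline A_{j+1}=\overline A_j-x_jy_j.
\end{equation}

Put $L=V_{K+1}$ and $B=A_{K+1}$, and identify $\overline V$ with $L_\Q$.
Then $(V_j)_\Q=L_\Q\oplus W_j$, and $u_j=x_j+w_j$ with $w_j\in W_j$.
As $\varphi_j(L)=0$, we have $\varphi_j(w_j)=1$.
For $z\in L_\Q$ we have $A_jz=A_{j+1}z+y_j(z)u_j$, and therefore
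\begin{equation}\label{eq:Block}
Az=\overline A_1z+\sum_{i=1}^Ky_i(z)w_i.
\end{equation}

\smallskip
\emph{Step 2. Perturbation.}
We claim that there is $q\geq1$ such that, for all $\tau_j=I+z_je_{k_j}^*\in G_{k_j}(q)$, some $GL(V)$-conjugate of $A$ reduces in $K$ steps to $B\tau_K\cdots\tau_1$.

Put $S_j=\tau_{j-1}\cdots\tau_1$, with $S_1=I$.
Define $\widetilde A_j\in\End((V_j)_\Q)$ to be $A$ on $W_j$, and
\[
\widetilde A_jz=\overline A_jS_jz+\sum_{i\geq j}y_i(S_iz)w_i\qquad(z\in L_\Q).
\]
The maps $\overline A_1$ and $A|_W$ have no common eigenvalue.
So the Sylvester equation
\[
X\overline A_1-AX=\sum_{i=1}^Kw_iy_i(S_i-I)
\]
has a unique solution $X\colon L_\Q\to W$, which depends linearly on the right-hand side.
Extend $X$ by zero on $W$.
Then $X^2=0$, and $\widetilde A_1=(I+X)A(I-X)$ by \eqref{eq:Block}.
Now $S_i-I\in qM_3(\Z)$ and $z_j\in q\Z^3$, while the data of Step~1 are fixed.
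Hence, if $q$ is sufficiently divisible, then for all choices of the $\tau_j$ we have
\[
XV\subset V\qquad\text{and}\qquad v_j:=t_j^{-1}\overline A_jz_j\in L.
\]
In particular, $\widetilde A_1$ is a $GL(V)$-conjugate of $A$ with kernel $\Z\kappa$.

The covector $\eta_j$ kills $W_j=A_jW_j$, and hence also the image of $\overline A_j$.
So $\eta_j\widetilde A_j=0$ and $\eta_j(u_j-v_j)=\varphi_j(u_j-v_j)=1$.
Since $y_j(z_j)=0$, equation \eqref{eq:Chain} gives
\[
\overline A_{j+1}\tau_j=\overline A_j-(x_j-v_j)y_j.
\]
For $z\in L_\Q$ we have $\varphi_j(\widetilde A_jz)=y_j(S_jz)$, and it follows that
\[
\bigl(I-(u_j-v_j)\varphi_j\bigr)\widetilde A_jz
=\overline A_{j+1}\tau_jS_jz+\sum_{i>j}y_i(S_iz)w_i=\widetilde A_{j+1}z.
\]
The two outer maps also agree on $W_{j+1}$.
By induction, $\widetilde A_j$ preserves $V_j$, the pair $(u_j-v_j,\varphi_j)$ is admissible for it, and the reduction is $\widetilde A_{j+1}$.
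As $\widetilde A_{K+1}=BS_{K+1}$, the claim follows.

\smallskip
\emph{Step 3. Conclusion.}
Take an admissible pair $(u,\varphi)$ for $B$, with reduction $B_0$ on the rank three lattice $L_0$.
The lattice $L/\Z\kappa=(L_0/\Z\kappa)\oplus\Z u$ is commensurable with $\Z^3$.
So there is $q'\geq1$ such that every transvection of $L/\Z\kappa$ congruent to $I$ modulo $q'$ lies in $SL(3,\Z)$ and is congruent to $I$ modulo $q^2$ there.
By Lemma~\ref{lem:RankThree}, $B_0T$ is good for some $T\in SL(L_0/\Z\kappa)$ with $T\equiv I\bmod q'$.
Apply Theorem~\ref{thm:BG}~(2) in the lattice $L/\Z\kappa$, and then Lemma~\ref{lem:Word}, to write $T\oplus1=\tau_K\cdots\tau_1$ with $\tau_j\in G_{k_j}(q)$.
By Step~2, a conjugate of $A$ reduces to $B(T\oplus1)$.
The reduction of this map by $(u,\varphi)$ is $B_0T$, so $A$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:NormalForm}}]
Put $V=\Z^n$ and $R=5K+4$, so that $n\geq2K+2R$.
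Let $\lambda\in\Z$ minimize $\rho:=\rk(A-\lambda)$.
Then $\rho\neq0,2$.
If $\rho<R$, then $\lambda\neq0$, since $\rk A=n-1$.
There are three cases.

\smallskip
(i) $\rho=1$.
This condition persists under reduction by \eqref{eq:Drop}, so we may assume that $\rk V=3$.
We have $A=\lambda I-\kappa v$ with $v(\kappa)=\lambda$.
Then $vA=0$, so $A$ acts as $\lambda$ on $\ker\eta$.
By Lemma~\ref{lem:Primitive} there is a basis $u,w,\kappa$ with $\eta(u)=1$, and we may arrange that $\eta(w)=0$.
The reduction by $(u,u^*)$ sends $w$ to $\lambda w$ and $\kappa$ to $0$.
It is good, with basis $w+\kappa,\kappa$ and covectors $\kappa^*,\kappa^*-w^*$.

\smallskip
(ii) $3\leq\rho<R$.
Let $J$ be the saturation of $(A-\lambda)V$.
The lattice $V/J$ has rank $n-\rho$, and the cokernel of $\ker(A-\lambda)\to V/J$ is generated by $\rho$ elements.
As $n-2\rho\geq2K$, the Smith normal form provides $2K$ vectors of $\ker(A-\lambda)$ whose images are part of a basis of $V/J$.
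The preimage of the span of the other basis vectors is a complement to their span, and it is invariant because it contains $J$.
Thus $A=A_1\oplus\lambda I_{2K}$ over $\Z$.

The map $g$ induced by $A_1$ modulo $\kappa$ satisfies $\rk(g-\lambda)=\rho-1\geq2$.
By repeated use of Lemma~\ref{lem:Generic} with $M=\Z\kappa$, we reduce $A_1$ to a map $B$ on a rank three lattice with $q:=|{\det(B-\lambda)}|\neq0$.
The same pairs, extended by zero, reduce $A$ to $B\oplus\lambda I_{2K}$.
Take $Y\equiv0\bmod q$ from Proposition~\ref{prop:Scalar}.
Then $X=Y(B-\lambda)^{-1}$ is integral, and
\[
\begin{pmatrix}I&0\\X&I\end{pmatrix}
\begin{pmatrix}B&0\\0&\lambda I\end{pmatrix}
\begin{pmatrix}I&0\\-X&I\end{pmatrix}
=\begin{pmatrix}B&0\\Y&\lambda I\end{pmatrix}
\]
is good.
Hence $A$ is good.

\smallskip
(iii) $\rho\geq R$.
Using at most $2K$ reductions, we construct an invariant summand $M\ni\kappa$ of rank $K+1$ such that the eigenvalues on $M/\Z\kappa$ are nonzero integers.
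We keep the names $A,V,\eta$ after each reduction, and write $g$ for the map induced on $V/M$.
By \eqref{eq:Drop}, throughout the construction we have
\begin{equation}\label{eq:Three}
\rk(g-\mu)\geq R-4K-(K+1)=3\qquad(\mu\in\Z).
\end{equation}

Begin with $M=\Z\kappa$, and suppose that $\rk M\leq K$.
A covector killing the image of $g$ pulls back to a multiple of $\eta$, so $g$ has nullity at most one.
After one reduction from Lemma~\ref{lem:Generic}, $g$ is injective.
Then $\eta$ does not descend to $V/M$, so $\eta(y)\neq0$ for some $y\in M$.
By Lemma~\ref{lem:Primitive}, choose $w$ such that $\eta(w)=1$ and $M'=M\oplus\Z w$ is a summand.
If $Aw\in M'$, then $M'$ is invariant, and the new eigenvalue is nonzero because $g$ is injective.

Otherwise $Aw\equiv cp\bmod M'$, where $c\neq0$ and $p$ is primitive modulo $M'$.
Choose $\varphi$ with $\varphi(M')=0$ and $\varphi(p)=1$, and choose $u\in p+\Z w$ with $\eta(u)=1$.
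The reduction by $(u,\varphi)$ agrees with $A$ on $M$ and sends $w$ to $Aw-cu\in M'$.
So it preserves $M'$.
Replacing $u$ by $u+y-\eta(y)w$ keeps the pair admissible and changes the eigenvalue on $M'/M$ by $c\eta(y)\neq0$.
Hence this eigenvalue can be made nonzero.
We have enlarged $M$ with at most two reductions, and we repeat until $\rk M=K+1$.

Finally, apply Lemma~\ref{lem:Generic}, with $F$ the set of eigenvalues on $M/\Z\kappa$, until $V/M$ has rank three.
By \eqref{eq:Three}, no element of $F$ is then an eigenvalue of $g$.
The subspace $W=A(M_\Q)$ has dimension $K$ and its eigenvalues lie in $F$, while the eigenvalues on $V_\Q/W$ are $0$ and those of $g$.
Proposition~\ref{prop:Flag} shows that $A$ is good.
\end{proof}

\section{Higher nullity and small sizes}\label{sec:Nullity}

It remains to prove Theorem~\ref{thm:List}~(2)--(4).
For nullity at least two, bounded generation is not needed, and a block version of Lemma~\ref{lem:Primitive} suffices.

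\begin{lemma}\label{lem:Block}
Let $\xi\colon V\to\Z^j$ and $\pi\colon V\to\Z^k$ be surjective, where $k>j$.
There is a sublattice $U\subset V$ which $\xi$ maps isomorphically onto $\Z^j$ and $\pi$ maps isomorphically onto a summand of $\Z^k$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial.
For $j\geq1$, Lemma~\ref{lem:Primitive} gives $u$ such that $\xi(u)$ has first coordinate $1$ and $\pi(u)$ is primitive.
Apply induction to the maps from $V/\Z u$ onto $\Z^j/\Z\xi(u)$ and $\Z^k/\Z\pi(u)$, and take the preimage in $V$ of the resulting sublattice.
\end{proof}

\begin{proposition}\label{prop:Nullity}
Let $\nu\geq2$ and $m=\rk V$.
Every $B\in\End(V)$ of nullity at least $\nu$ has a staircase of length at most $\lfloor m/\nu\rfloor+1$.
\end{proposition}

\begin{proof}
We use induction on $m$, noting that $m\geq\nu$.
Suppose first that $m<2\nu$, and let $J$ be the saturation of $BV$.
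Then $\rk(V/\ker B)<\nu\leq\rk(V/J)$.
Lemma~\ref{lem:Block} gives a complement $U_1$ of $U_2:=\ker B$ which maps isomorphically onto a summand of $V/J$.
So there is a retraction $\eta_1\colon V\to U_1$ killing $J$.
Together with the projection $\eta_2$ onto $U_2$ along $U_1$, it forms a staircase of length two.

Now let $m\geq2\nu$.
Put $j=1$ if $m=2\nu$, and $j=\nu$ otherwise.
Then $j<m-\nu$ and $\lfloor(m-j)/\nu\rfloor=\lfloor m/\nu\rfloor-1$.
Choose a rank $\nu$ summand $N$ of $\ker B$ and a surjection $\xi\colon V\to\Z^j$ with $\xi B=0$.
Applying Lemma~\ref{lem:Block} to $\xi$ and $V\to V/N$, we get $V=U\oplus V'$, where $N\subset V'$ and $\xi|_U$ is an isomorphism.
Let $B'\in\End(V')$ be $B|_{V'}$ followed by the projection along $U$.
It kills $N$, so by induction it has a staircase of length at most $\lfloor m/\nu\rfloor$.
Extend its maps by zero on $U$, and put $U$ and $(\xi|_U)^{-1}\xi$ in front.
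\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:List}}~\textup{(2)--(4)}]
The lower bounds in (2) and (3) are \eqref{eq:Lower}.

(2) Let $C$ be a summand of rank $\max\{r,3\}$ containing $(I-A)\Z^n$.
Reduce $A|_C$ to a map $B$ on a rank three summand $L\subset C$.
Take $Y\colon L\to\Z^{96}$ from Proposition~\ref{prop:Scalar} with $\lambda=q=1$, and extend it to $C$.
The same pairs, extended by zero, reduce $\left(\begin{smallmatrix}A|_C&0\\ Y&I\end{smallmatrix}\right)$ to the good map $\left(\begin{smallmatrix}B&0\\ Y&I\end{smallmatrix}\right)$.
Lemma~\ref{lem:Factor}~(2) gives $\ell(A)\leq\rk C+96$.

(3) The saturation $C$ of $(I-A)\Z^n$ has rank $r$ and contains $\ker A$.
Apply Proposition~\ref{prop:Nullity} to $A|_C$, and then Lemma~\ref{lem:Factor}~(1).

(4) This follows from (2), (3) and the lower bound in Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
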